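# The Optimal Approximation Ratio for Envy-Free Pricing in Large Markets Is $e^{1/e}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider envy-free pricing for a continuum of unit-demand buyers when the seller has convex production costs. Anshelevich, Kar and Sekar gave a $1.877$-approximation to the maximum revenue when the inverse demand functions are log-concave and share a peak value. We improve the factor to $e^{1/e}\approx1.445$ and prove that every smaller factor is NP-hard to achieve, even without costs.

We also determine the whole trade-off with welfare. For each required fraction of the optimum welfare, we find the best revenue guarantee available in polynomial time. For example, one solution approximates revenue within $1.445$ and welfare within $1.737$. Finally, we find the exact revenue threshold for $\alpha$-strongly regular demand, and for costless goods in limited supply when the peaks differ.

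## 1 Introduction

How much revenue must a seller give up because prices have to be computed efficiently? Suppose that she posts one price per good, and that each buyer takes the cheapest good he finds acceptable, provided he can afford it. In general, no constant fraction of the optimum revenue is likely to be attainable [5, 6]. Anshelevich, Kar and Sekar [1] showed that large markets with well-behaved demand are different: there, more than half of the optimum can be recovered. They also showed that exact optimization is NP-hard, which left the best factor anywhere between $1$ and $1.877$. In this paper we determine it.

**The Model.** We use the model of [1]. Buyers are infinitesimal and come in finitely many types. Each type accepts an arbitrary set of goods and has a log-concave inverse demand function, a condition called *monotone hazard rate* (MHR) in [1]. The highest valuation, or *peak*, is the same for all types. Each good has its own convex production cost and possibly a limited supply. Revenue is counted net of costs.

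### 1.1 Our Results

**Main Theorem.** *In markets with MHR demand, uniform peaks and convex costs, one convex flow program yields an envy-free solution whose revenue is within a factor $e^{1/e}$ of the optimum. Achieving any smaller constant factor is NP-hard, even with zero costs, unlimited supply and a common support for all types.*

The two halves are Theorems 3.3 and 4.2(a). The guarantee holds even against a seller who may charge each type a different price. We extend the theorem in three directions.

1. **Welfare.** For each $\omega\in(0,1)$ we give an explicit threshold $F(\omega)$ for the fraction of the optimum revenue that can be guaranteed together with a fraction $\omega$ of the optimum welfare (Theorems 3.5 and 4.2(b)). The $(e,2)$-bicriteria bound of [1] improves to $(1.445,1.737)$. Alternatively, the revenue factor $e$ can be kept with $90\%$ of the welfare.
2. **Other demand classes.** For $\alpha$-strongly regular demand with $\alpha\in[-1,1]$, the threshold is $\big(1+\alpha(1-\alpha)^{(1-\alpha)/\alpha}\big)^{1/\alpha}$ (Theorems 3.6 and 4.2(c)). It equals $4/3$ for concave demand, $e^{1/e}$ for MHR demand, and $2$ at $\alpha=1$.
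3. **Different peaks.** Suppose the peaks differ by a factor of at most $\Delta$. For costless goods in limited or unlimited supply we find the threshold for every $\Delta$. It is $\ln\Delta+1.441\ldots$ once $\Delta\ge1.08$. For doubly convex costs we sharpen the $O(\log\Delta)$ revenue factor of [1] to $\ln\Delta+2.64$, which is optimal up to the additive constant (Theorems 5.1 and 5.2).

Two ideas drive the proofs. First, the marginal costs of our own solution serve as a dual certificate, so we never need to locate the optimal prices. Second, Label Cover lets us hide a profitable separation of two kinds of buyers, so that an efficient algorithm cannot beat a single price.

### 1.2 Related Work

The closest work is [1], whose factor $1.877$ is, to our knowledge, the best previous bound. The family of solutions in Section 3 is theirs: our markup equation is the stopping condition of their ascending-price procedure, with their parameter $k$ equal to $1/\theta$. They take the better of $k=e$ and $k=\sqrt e$. Our contributions are the dual analysis, the choice $k=e^{1/e}$, and the matching hardness. A later paper of the same authors [2] treats $\alpha$-strongly regular demand with doubly convex costs. It compares revenue with the optimum welfare, and its factor grows as $1/(1-\alpha)$.

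For a single good, pricing midway between marginal cost and the highest valuation was studied by Cohen, Perakis and Pindyck [8]. Bergemann, Castro and Weintraub [4] showed that this price earns half the profit of third-degree price discrimination when profits are concave in price on a common support. They proved tightness with two segments. Their result corresponds to our case $\alpha=1$ with one good and a linear cost. Cui et al. [9] recently gave a tight bound for uniform pricing in a different min-buying model, with independent item values.

Guruswami et al. [11] introduced the algorithmic envy-free pricing problem and combined Walrasian prices with a reserve. Section 5 builds on that idea, on its use in [2], and on the standard equal-revenue argument. Hardness for unrestricted peaks appears in [5, 6, 7], the last using graph products. Our reduction uses vertex–label pairs in the manner of the set cover reductions [10, 12].

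## 2 Model and Preliminaries

There is a set $S$ of items and a set $B$ of buyer types. Type $i$ accepts a nonempty set $S_i\subseteq S$ and has population $T_i\in(0,\infty)$. Its inverse demand $\lambda_i$ is continuous and non-increasing on $[0,T_i]$, and positive on $[0,T_i)$. It is *MHR* if $\ln\lambda_i$ is concave. Until Section 5 the peaks are uniform, and we scale so that $\lambda_i(0)=1$.

Item $t$ has supply $Y_t$ and a convex, non-decreasing, continuously differentiable cost $C_t$ on $[0,Y_t]$, with $C_t(0)=0$. Unlimited supply is modeled by any $Y_t>\sum_iT_i$.

**Envy-Free Solutions.** An *allocation* consists of amounts $y_t(i)\ge0$ for $t\in S_i$ such that $x_i=\sum_ty_t(i)\le T_i$ and $y_t=\sum_iy_t(i)\le Y_t$. For any vector $p$ indexed by items, write $\bar p_i=\min_{t\in S_i}p_t$. Prices $p\ge0$ and an allocation are *envy-free* if

$$y_t(i)>0\Rightarrow p_t=\bar p_i,\qquad x_i>0\Rightarrow\lambda_i(x_i)\ge\bar p_i,\qquad x_i<T_i\Rightarrow\lambda_i(x_i)\le\bar p_i .$$

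With $C(y)=\sum_tC_t(y_t)$, revenue and welfare are

$$\mathrm{Rev}=\sum_i\bar p_ix_i-C(y),\qquad SW=\sum_i\int_0^{x_i}\lambda_i-C(y).$$

Their optimal values are $\mathrm{OPT}$ and $SW^*$.

**Computation.** As in [1], we treat solving a convex flow program as a polynomial-time step and do not track numerical precision. The hardness results do not depend on this convention.

**A Dual Bound.** Let $K_t(c)=\max_{0\le y\le Y_t}(cy-C_t(y))$. This function is convex and nonnegative, and $K_t(0)=0$. For a vector $c$, put $K(c)=\sum_tK_t(c_t)$.

**Lemma 2.1.** *For every $c\ge0$,*

$$\mathrm{OPT}\le K(c)+\sum_i\max_{0\le z\le T_i}z(\lambda_i(z)-\bar c_i),\qquad SW^*\le K(c)+\sum_i\int_0^{T_i}(\lambda_i-\bar c_i)^+ .\tag{1}$$

*Proof.* Every allocation satisfies $C(y)\ge\sum_tc_ty_t-K(c)\ge\sum_i\bar c_ix_i-K(c)$. Substitute this into the two objectives, and note that type $i$ pays at most $x_i\lambda_i(x_i)$. ∎

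The proof applies equally when types are charged different prices.

We also use the following closure property. If $\lambda$ is MHR and $r\ge0$, then $\lambda-r$ is log-concave where it is positive. This holds because $s\mapsto\ln(e^s-r)$ is increasing and concave.

## 3 Markets with Uniform Peaks

For an allocation, let

$$Q=\sum_ix_i-C(y).$$

This is what the seller would earn if every unit were sold at the peak price.

> **Algorithm 1 (markup $\theta\in[0,1)$).** Find an allocation maximizing
> $$SW-\theta Q=\sum_i\int_0^{x_i}\lambda_i-\sum_t\big(\theta y_t+(1-\theta)C_t(y_t)\big).$$
> Let $\nu_t\ge0$ be the multiplier of the constraint $y_t\le Y_t$. Put $c_t=C_t'(y_t)+\nu_t/(1-\theta)$ and post the prices
> $$p_t=c_t+\theta(1-c_t).$$

We call the output a *$\theta$-solution*. A $0$-solution maximizes welfare. With zero costs and unlimited supply, the algorithm posts the single price $\theta$.

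**Lemma 3.1.** *A $\theta$-solution is envy-free, and $K_t(c_t)=c_ty_t-C_t(y_t)$ for every $t$. Moreover,*

$$Q=K(c)+\sum_i(1-\bar c_i)x_i,\qquad SW=K(c)+\sum_i\int_0^{x_i}(\lambda_i-\bar c_i),\qquad \mathrm{Rev}\ge\theta Q.\tag{2}$$

*Proof.* The objective is concave and continuously differentiable on a polytope, so the KKT conditions hold. Let $\mu_i\ge0$ be the multiplier of $x_i\le T_i$. The conditions say that $\lambda_i(x_i)-\mu_i\le p_t$ for all $t\in S_i$, with equality if $y_t(i)>0$. They also give $\mu_i=0$ if $x_i<T_i$. These statements imply envy-freeness.

Since $\nu_t=0$ unless $y_t=Y_t$, the quantity $y_t$ maximizes $c_ty-C_t(y)$. Since $p_t$ is strictly increasing in $c_t$, type $i$ buys only items with $c_t=\bar c_i$. Hence $C(y)=\sum_i\bar c_ix_i-K(c)$, which gives the two identities. It also gives $\mathrm{Rev}=K(c)+\theta\sum_i(1-\bar c_i)x_i\ge\theta Q$. ∎

Fix a $\theta$-solution with $\theta>0$, and call type $i$ *live* if $\bar c_i<1$. The other types contribute zero to all sums in (1) and (2). Indeed, they have $\lambda_i\le\bar c_i$, and $x_i>0$ forces $\bar c_i=1$ and $\lambda_i=1$ on $[0,x_i]$.

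For a live type define the normalized demand

$$g_i=\frac{\lambda_i-\bar c_i}{1-\bar c_i}.$$

It has $g_i(0)=1$ and is log-concave where positive. Envy-freeness gives $x_i>0$ and $g_i(x_i)\ge\theta$, with equality if $x_i<T_i$. By log-concavity,

$$g_i(z)\le\theta^{z/x_i}\qquad\text{for }x_i<z\le T_i.\tag{3}$$

Put $\theta_0=e^{-1/e}\approx0.692$. At this markup, no pricing earns more than our own allocation would earn at the peak price.

**Lemma 3.2.** *A $\theta_0$-solution satisfies $\mathrm{OPT}\le Q$.*

*Proof.* By (1) and (2), it suffices to show that $zg_i(z)\le x_i$ for every live type and every $z$. For $z\le x_i$ this follows from $g_i\le1$. For $z>x_i$, inequality (3) gives $zg_i(z)\le ze^{-z/(ex_i)}\le x_i$, because $we^{-w}\le1/e$ for all $w$. ∎

Lemmas 3.1 and 3.2 give the first half of the Main Theorem.

**Theorem 3.3.** *Algorithm 1 with $\theta=\theta_0$ returns an envy-free solution with $\mathrm{Rev}\ge e^{-1/e}\,\mathrm{OPT}$.*

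### 3.1 The Trade-off Between Revenue and Welfare

We compare an arbitrary market with one that has a single costless good and two kinds of buyers. A mass $a$ of them have value $1$, and the others have demand $b\ln(1/p)$ at price $p$.

**Lemma 3.4.** *Let $\theta\in(0,1)$ and $\tau=\ln(1/\theta)$. For every $\theta$-solution there are $a,b\ge0$ with*

$$Q\ge a+b\tau,\qquad \mathrm{OPT}\le a+b/e,\qquad SW\ge a+b(1-\theta),\qquad SW^*-SW\le b\theta .$$

*In particular, $SW\ge(1-\theta)SW^*$.*

*Proof.* Fix a live type and let $D(s)=\max\{z\in[0,T_i]:g_i(z)\ge e^{-s}\}$ for $s\ge0$. The function $D$ is non-decreasing and concave, and $D(\tau)=x_i$ by (3). Let $b_i\ge0$ be its right derivative at $\tau$, and set

$$D_0(s)=D(\min(s,\tau))-b_i\min(s,\tau),\qquad a_i=\sup_{s\ge0}e^{-s}D_0(s).$$

By concavity, $D_0$ is nonnegative and non-decreasing, and $D(s)\le D_0(s)+b_is$. Therefore

$$x_i=D_0(\tau)+b_i\tau\ge a_i+b_i\tau,\qquad \max_zzg_i(z)\le\sup_se^{-s}D(s)\le a_i+b_i/e.$$

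Monotonicity of $D_0$ also gives $\int_0^\infty e^{-s}D_0(s)\,ds\ge a_i$. Integrating over level sets,

$$\int_0^{x_i}g_i=\int_0^\infty e^{-s}\big(D_0(s)+b_i\min(s,\tau)\big)ds\ge a_i+b_i(1-\theta),$$

$$\int_{x_i}^{T_i}g_i^+=\int_\tau^\infty e^{-s}\big(D(s)-D(\tau)\big)ds\le b_i\theta .$$

Take $a=K(c)+\sum(1-\bar c_i)a_i$ and $b=\sum(1-\bar c_i)b_i$, summing over live types. The four inequalities follow from (1) and (2). The last two give $(1-\theta)(SW^*-SW)\le\theta\,SW$, which is the final claim. ∎

Fix a welfare target $\omega\in(0,1)$. For $1-\omega\le\theta\le\theta_0$ define

$$A=\frac{\theta}{1-\omega}-1,\qquad G_\omega(\theta)=\theta\,\frac{A+\ln(1/\theta)}{A+1/e}.$$

Let $\omega_0=1-\theta_0/(2-1/e)\approx0.5759$, and set

$$F(\omega)=\begin{cases}\theta_0,&\omega\le\omega_0,\\[2pt] \min_{1-\omega\le\theta\le\theta_0}G_\omega(\theta),&\omega>\omega_0.\end{cases}$$

Numerically, $F(0.75)\approx0.616$ and $F(0.9)\approx0.381>1/e$.

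To see where $\omega_0$ comes from, write $\theta=\theta_0e^{-\delta}$. Then $G_\omega(\theta)=\theta_0e^{-\delta}\big(1+\delta/(A+1/e)\big)$, so

$$G_\omega(\theta)<\theta_0\iff\delta>0\ \text{ and }\ A+\frac1e>\frac{\delta}{e^\delta-1}.\tag{4}$$

If $\omega\le\omega_0$, then

$$A+1/e\le(2-1/e)e^{-\delta}-(1-1/e)\le e^{-\delta}\le\frac{\delta}{e^\delta-1}\qquad(\delta>0).$$

Thus $G_\omega\ge F(\omega)$ for every $\omega$.

If $\omega>\omega_0$, then $A+1/e>1$ at $\delta=0$. So (4) holds for small $\delta>0$, and $F(\omega)<\theta_0$. In this case (4) also holds at a minimizer, which therefore satisfies

$$A+\ln(1/\theta)=A+\frac1e+\delta>\frac{\delta}{1-e^{-\delta}}\ge1.\tag{5}$$

**Theorem 3.5.** *For $\omega,\varepsilon\in(0,1)$, one can find an envy-free solution with $SW\ge\omega\,SW^*$ and $\mathrm{Rev}\ge(1-\varepsilon)F(\omega)\,\mathrm{OPT}$, using $O\big(\log\frac{2}{\varepsilon(1-\omega)}\big)$ calls to Algorithm 1.*

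*Proof.* Compute $SW^*$ from a $0$-solution. If the $\theta_0$-solution meets the welfare target, return it.

Otherwise Lemma 3.4 shows that $1-\omega<\theta_0$ and that the $(1-\omega)$-solution meets the target. Bisect $[1-\omega,\theta_0]$, keeping $\theta<\theta'$ such that the $\theta$-solution meets the target and the $\theta'$-solution does not. Stop when $\theta\ge(1-\varepsilon)\theta'$, and return the $\theta$-solution.

Let primes refer to the $\theta'$-solution. Optimality gives $SW-\theta Q\ge SW'-\theta Q'$ and $SW'-\theta'Q'\ge SW-\theta'Q$. Adding these yields $Q\ge Q'$.

Apply Lemma 3.4 at $\theta'$. Since $SW'<\omega SW^*$,

$$(1-\omega)\big(a+b(1-\theta')\big)\le(1-\omega)SW'<\omega(SW^*-SW')\le\omega b\theta'.$$

Hence $b>0$ and $a/b<\theta'/(1-\omega)-1$. Because $\tau'\ge1/e$, the ratio $(a+b\tau')/(a+b/e)$ is non-increasing in $a/b$. It follows that $\theta'Q'\ge G_\omega(\theta')\,\mathrm{OPT}$. Finally,

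$$\mathrm{Rev}\ge\theta Q\ge(1-\varepsilon)\theta'Q'\ge(1-\varepsilon)F(\omega)\,\mathrm{OPT}.\qquad∎$$

Taking $\omega=\omega_0$ and small $\varepsilon$ gives the $(1.445,1.737)$-bicriteria bound.

### 3.2 Beyond Monotone Hazard Rates

For $\alpha\in[-1,1]$ let $\varphi_\alpha(p)=(p^{-\alpha}-1)/\alpha$, with $\varphi_0(p)=\ln(1/p)$. Call $\lambda$ *$\alpha$-strongly regular* if $\varphi_\alpha\circ\lambda$ is convex. For smooth $\lambda$ with $\lambda'<0$, this is the condition $(\lambda/|\lambda'|)'\le\alpha$ used in [2]. The case $\alpha=0$ is MHR, and $\alpha=-1$ is concavity. Put

$$M_\alpha=\sup_{0<p\le1}p\,\varphi_\alpha(p)=(1-\alpha)^{(1-\alpha)/\alpha},\qquad\theta_\alpha=(1+\alpha M_\alpha)^{-1/\alpha},$$

taking limits at $\alpha=0$ and $\alpha=1$. Then $\varphi_\alpha(\theta_\alpha)=M_\alpha$.

**Theorem 3.6.** *For $\alpha$-strongly regular demand with uniform peaks, a $\theta_\alpha$-solution has $\mathrm{Rev}\ge\theta_\alpha\mathrm{OPT}$.*

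*Proof.* Lemmas 2.1 and 3.1 did not use MHR, so again it suffices to show $zg_i(z)\le x_i$ for live types.

Write $r=\bar c_i$, and view $\varphi_\alpha\big(\frac{\lambda-r}{1-r}\big)$ as a function of $s=\varphi_\alpha(\lambda)$, for $\lambda>r$. Its derivative is $(1-r)^\alpha\big(\frac{\lambda}{\lambda-r}\big)^{1+\alpha}$, which is positive and non-decreasing in $s$. Hence $\varphi_\alpha\circ g_i$ is convex where $g_i>0$, and it vanishes at $0$.

For $z>x_i$ with $g_i(z)>0$, convexity gives $\varphi_\alpha(g_i(z))\ge(z/x_i)M_\alpha$. Thus $zg_i(z)\le x_i\,g_i(z)\varphi_\alpha(g_i(z))/M_\alpha\le x_i$. The remaining cases are immediate. ∎

## 4 Matching Complexity Results

We use the hardness of Label Cover, which follows from the PCP theorem and parallel repetition [3, 13]. An instance is a bipartite graph $(U,V,E)$ with a map $\pi_{uv}:\Sigma_U\to\Sigma_V$ on each edge. A labeling $\sigma$ satisfies the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. For every $\eta>0$ there are constant-size alphabets for which it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than an $\eta$ fraction of the edges.

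For a distribution $\mathcal F$ on sets, let $\mathcal F(Z)$ be the probability that a set drawn from $\mathcal F$ meets $Z$.

**Lemma 4.1.** *Fix a rational $\varepsilon\in(0,1)$. Given two explicitly listed distributions $\mathcal L,\mathcal H$ on nonempty subsets of a set $S$, it is NP-hard to distinguish the following cases.*

- *Yes: some $Z\subseteq S$ has $\mathcal L(Z)=1$ and $\mathcal H(Z)\le\varepsilon$.*
- *No: every $Z\subseteq S$ has $\mathcal H(Z)\ge\mathcal L(Z)-\varepsilon$.*

*Proof.* Choose $N$ with $(1-\varepsilon)^N\le\varepsilon/2$, and take a Label Cover instance with $\eta=\varepsilon/(2N)$. Let $S=(U\times\Sigma_U)\cup\{*\}$. Random vertices below are endpoints of a uniformly random edge.

To sample from $\mathcal L$, draw $u\in U$ and output $\{u\}\times\Sigma_U$. To sample from $\mathcal H$, draw $v\in V$, and form $\Gamma\subseteq\Sigma_V$ by including each label independently with probability $\varepsilon$. Then output

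$$\{*\}\cup\{(u,\ell):uv\in E,\ \pi_{uv}(\ell)\in\Gamma\}.$$

Both distributions can be listed in polynomial time.

Suppose $\sigma$ satisfies every edge, and take $Z=\{(u,\sigma(u)):u\in U\}$. It meets every $\mathcal L$-set. It meets an $\mathcal H$-set only if $\sigma(v)\in\Gamma$, which has probability $\varepsilon$.

Now suppose that at most an $\eta$ fraction of the edges can be satisfied, and fix any $Z$. Mark $u$ if $Z$ meets $\{u\}\times\Sigma_U$, and for marked $u$ choose $\sigma(u)$ with $(u,\sigma(u))\in Z$. An edge $uv$ with $u$ marked *suggests* the label $\pi_{uv}(\sigma(u))$. For each $v$ define:

- $m_v$, the fraction of its edges that suggest a label;
- $n_v$, the number of distinct labels suggested;
- $s_v$, the largest fraction of its edges that suggest one and the same label.

Then $m_v\le n_vs_v$ and $\mathbb E\,m_v=\mathcal L(Z)$. Giving each $v$ its most suggested label shows that $\mathbb E\,s_v\le\eta$.

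Given $v$, the $\mathcal H$-set meets $Z$ with probability at least $1-(1-\varepsilon)^{n_v}$. If $n_v\ge N$, this is at least $m_v-\varepsilon/2$. Otherwise it is at least $0\ge m_v-Ns_v$. Averaging gives $\mathcal H(Z)\ge\mathcal L(Z)-\varepsilon/2-N\eta=\mathcal L(Z)-\varepsilon$. ∎

**Theorem 4.2.** *Fix $\xi>0$, and consider markets with uniform peaks, zero costs and unlimited supply. Unless $P=NP$, no polynomial-time algorithm always returns an envy-free solution with:*

*(a) $\mathrm{Rev}\ge(e^{-1/e}+\xi)\mathrm{OPT}$, for MHR demand;*

*(b) $SW\ge\omega SW^*$ and $\mathrm{Rev}\ge(F(\omega)+\xi)\mathrm{OPT}$, for MHR demand and a fixed $\omega\in(0,1)$;*

*(c) $\mathrm{Rev}\ge(\theta_\alpha+\xi)\mathrm{OPT}$, for $\alpha$-strongly regular demand and a fixed $\alpha\in[-1,1]$.*

*Parts (a) and (b) hold even if all $\lambda_i$ are smooth, strictly decreasing, and have the same range.*

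*Proof.* Take $\alpha=0$ in (a) and (b). Let $A\ge0$ be a constant chosen below. From an instance of Lemma 4.1, build a market on the item set $S$ with two kinds of types.

- An $\mathcal L$-set of probability $w$ is the demand set of a type with $\lambda(x)=\varphi_\alpha^{-1}(x/w)$, cut off where $\lambda$ reaches $\varepsilon$.
- An $\mathcal H$-set of probability $w$ is the demand set of a type with population $Aw$ and $\lambda\equiv1$.

All these curves are $\alpha$-strongly regular with peak $1$. Below, $o(1)$ tends to zero with $\varepsilon$, uniformly over instances. It also absorbs the rounding of constants to rationals.

In the Yes case, price $Z$ at a maximizer of $p\varphi_\alpha(p)$ on $[\varepsilon,1]$ and all other items at $1$. This shows that

$$\mathrm{OPT}\ge A+M_\alpha-o(1).\tag{6}$$

In the No case, take any envy-free solution. Let $P_L$ and $P_H$ be the lowest prices in a random $\mathcal L$-set and a random $\mathcal H$-set, each capped at $1$. Put $q=\mathbb EP_L$. Applying the No condition to $Z=\{t:p_t\le p\}$ and integrating over $p\in[0,1)$ gives $\mathbb EP_H\le q+\varepsilon$. The function $p\varphi_\alpha(p)$, extended continuously to $0$, is concave. Jensen's inequality therefore yields

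$$\mathrm{Rev}\le h(q)+A\varepsilon,\qquad\text{where } h(q)=q\,(A+\varphi_\alpha(q)).\tag{7}$$

The function $h$ is concave, with $h'(q)=A-1+(1-\alpha)\varphi_\alpha(q)$.

*Parts (a) and (c).* Choose $A=1-(1-\alpha)M_\alpha>0$. Then $h'(\theta_\alpha)=0$, so every solution of a No instance has revenue at most $\theta_\alpha(A+M_\alpha)+o(1)$. By (6), for small $\varepsilon$ the assumed algorithm exceeds this by a constant on Yes instances. It would thus distinguish the two cases.

*Part (b).* By (a) we may assume $\omega>\omega_0$. Let $\theta$ minimize $G_\omega$, and choose $A=\theta/(1-\omega)-1$. Here $SW^*=A+1-\varepsilon$, while the solution above has $SW\le A+1-q$. Meeting the welfare target therefore forces $q\le\theta+\varepsilon$. By (5), $h$ is increasing on $[0,\theta]$. So on a No instance, (7) bounds the algorithm's revenue by

$$h(\theta)+o(1)=F(\omega)(A+1/e)+o(1).$$

Comparing with (6) again distinguishes the cases.

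For the last assertion, replace each constant curve by $\exp(-(x/(Aw))^k)$, cut off at $\varepsilon$. For large $k$ its demand is at most $(1+\varepsilon)Aw$ at every price, and at least $(1-\varepsilon)Aw$ at price $1-\varepsilon$. Use that price in place of $1$ in the Yes case. All the estimates then change by $o(1)$. ∎

## 5 Markets with Different Peaks

We return to MHR demand and assume only that $\lambda_i(0)\in[1,\Delta]$. Costs must now be restricted, since linear costs can cancel the common part of all valuations [1, Proposition 5.2]. We assume that, for some $\beta\in[0,1)$,

$$C_t(y)\le\beta\,y\,C_t'(y)\qquad\text{for all }t\text{ and }y\in[0,Y_t].$$

Costless goods in limited supply have $\beta=0$. The doubly convex costs of [1], where $C_t'$ is convex and $C_t'(0)=0$, have $\beta=1/2$.

For $\gamma\ge1$ put $\tau=1/(e\gamma)$. The quantity $\gamma e^\tau(1-\tau)$ increases with $\gamma$, and it equals $1$ at a unique point $\gamma_0\approx1.079$. Define

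$$\rho(\Delta)=\gamma e^{1/(e\gamma)}+\ln\frac\Delta\gamma,\qquad\text{where }\gamma=\min(\Delta,\gamma_0).$$

Thus $\rho(1)=e^{1/e}$, and $\rho(\Delta)=\ln\Delta+1.441\ldots$ for $\Delta\ge\gamma_0$.

**Theorem 5.1.** *For every $\varepsilon>0$, revenue can be approximated in polynomial time within $(1+\varepsilon)\,\rho\big(\frac{\Delta}{1-\beta}\big)+\beta$.*

*Proof.* Let $(c,x^*,y^*)$ be a $0$-solution. Lemma 3.1 does not use uniform peaks, so this solution is envy-free and has revenue $K(c)$. Put

$$f_i=\lambda_i-\beta\bar c_i,\qquad N_i=\max_{0\le z\le x_i^*}zf_i(z).$$

*Step 1: $\mathrm{OPT}\le\sum_iN_i+\beta K(c)$.* Take any envy-free solution $(p,x,y)$, and set $S'=\{t:p_t\le c_t\}$ and $B'=\{i:\bar p_i\le\bar c_i\}$. We need three observations.

- In $y^*$, items of $S'$ go only to types in $B'$. Indeed, such a type has $\bar c_i=c_t\ge p_t\ge\bar p_i$.
- In $y$, items outside $S'$ go only to types outside $B'$. Indeed, such a type has $\bar p_i=p_t>c_t\ge\bar c_i$.
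- Types outside $B'$ face a strictly higher price under $p$, so $x_i\le x_i^*$.

The net revenue of each item satisfies

$$p_ty_t-C_t(y_t)\le K_t(\beta c_t)+\begin{cases}(1-\beta)c_ty_t^*,&t\in S',\\(p_t-\beta c_t)y_t,&t\notin S'.\end{cases}$$

In the first case we used $p_ty_t-C_t(y_t)\le K_t(c_t)=c_ty_t^*-C_t(y_t^*)$. By the observations, the terms in braces sum to at most

$$\sum_{i\in B'}(1-\beta)\bar c_ix_i^*+\sum_{i\notin B'}(\bar p_i-\beta\bar c_i)x_i\le\sum_iN_i .$$

Convexity gives $K_t(\beta c_t)\le\beta K_t(c_t)$, which completes the step.

*Step 2: candidate solutions.* For $P>0$, post the prices $p_t=\max(c_t,P+\beta c_t)$. Let $D_i(P)$ be the largest $z\le x_i^*$ with $f_i(z)\ge P$, or $0$ if there is none. Scale the flow of type $i$ in $y^*$ down to a total of $D_i(P)$.

This solution is envy-free. Prices are non-decreasing in $c_t$, so the items used remain cheapest. If the price of type $i$ is unchanged, then $D_i(P)=x_i^*$. Otherwise its price is $P+\beta\bar c_i>\bar c_i$, and $D_i(P)$ is a best response. Also $C_t(y_t)\le\beta y_tC_t'(y_t^*)\le\beta c_ty_t$, so the revenue is at least $P\sum_iD_i(P)$.

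*Step 3: choosing $P$.* Types with $x_i^*=0$ have $N_i=0$. The others have $\bar c_i\le\lambda_i(0)$, and hence $f_i(0)\in[1-\beta,\Delta]$. Rescale money so that this range becomes $[1,\Delta']$, with $\Delta'=\Delta/(1-\beta)$. Let $\gamma=\min(\Delta',\gamma_0)$ and $\theta=e^{-1/(e\gamma)}$. We claim that

$$N_i\le\gamma D_i(\theta)+\int_\gamma^{\Delta'}D_i(P)\,dP.\tag{8}$$

Take $z\le x_i^*$ with $q=f_i(z)>0$. If $q\ge\theta$, then $D_i(P)\ge z$ for all $P\le q$, so the right side is at least $z\max(\gamma,q)$.

If $q<\theta$, then $d=D_i(\theta)$ lies in $(0,z)$ and $f_i(d)=\theta$. The function $\ln(1/f_i)$ is convex and is nonpositive at $0$, so $1/(e\gamma)\le(d/z)\ln(1/q)$. Therefore $zq\le e\gamma d\,q\ln(1/q)\le\gamma d$. This proves (8).

Summing over types,

$$\sum_iN_i\le\Big(\frac\gamma\theta+\ln\frac{\Delta'}\gamma\Big)\sup_{\theta\le P\le\Delta'}P\sum_iD_i(P),$$

and the coefficient equals $\rho(\Delta')$. Each $D_i$ is non-increasing, so the grid $P=\theta(1+\varepsilon)^j$ attains the supremum within a factor $1+\varepsilon$. Return the best among these candidates and the $0$-solution. Step 1 gives the stated factor. ∎

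For doubly convex costs, $\rho(2\Delta)+1/2<\ln\Delta+2.64$. For $\beta=0$, the next result shows that $\rho(\Delta)$ is the exact threshold. Its proof is in Appendix A.

**Theorem 5.2.** *For every fixed $\Delta\ge1$, approximating revenue within any constant smaller than $\rho(\Delta)$ is NP-hard, even with zero costs and unlimited supply.*

## 6 Conclusion

With uniform peaks and MHR demand, the best guarantee available in polynomial time comes from one rule: raise each price from marginal cost by a fraction $e^{-1/e}$ of the distance to the peak. Searching over this fraction gives the optimal trade-off with welfare. Convex costs change neither threshold.

With different peaks and doubly convex costs, our bounds differ by an additive constant, which we have not determined. Theorem 5.1 also concerns revenue alone, whereas the corresponding algorithm of [1] guarantees a quarter of the optimum welfare as well.

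## Appendix A: Proof of Theorem 5.2

We first extend the reduction of Section 4 to any constant number of buyer groups. Fix inverse demand curves $\lambda^{(1)},\dots,\lambda^{(m)}$ with $m\ge2$. Let $R_j(p)$ be $p$ times the largest best response of curve $j$ at price $p$. Assume that $R_j$ is non-decreasing up to a point $\mu_j$ and non-increasing after it, with $\mu_1\le\dots\le\mu_m$.

**Lemma A.1.** *Consider markets with zero costs and unlimited supply whose curves have the form $\lambda^{(j)}(x/w)$. It is NP-hard to approximate revenue within any constant smaller than*

$$\frac{\sum_jR_j(\mu_j)}{\sup_p\sum_jR_j(p)}.$$

*Proof.* Take an instance of Lemma 4.1 and use the item set $S^{m-1}$. Let $\mathcal F_j$ be the distribution of a product $X_1\times\dots\times X_{m-1}$ with independent factors, where $X_k\sim\mathcal H$ for $k<j$ and $X_k\sim\mathcal L$ for $k\ge j$. A set of probability $w$ under $\mathcal F_j$ becomes the demand set of a type with curve $\lambda^{(j)}(x/w)$. The market has polynomial size.

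*Yes case.* Define the level of an item $(t_1,\dots,t_{m-1})$ as the least $j\le m$ with $t_j,\dots,t_{m-1}\in Z$, and price the items of level $j$ at $\mu_j$. Every $\mathcal F_j$-set contains an item of level at most $j$. It contains one of smaller level only if $X_{j-1}$ meets $Z$, which has probability at most $\varepsilon$. Hence $\mathrm{OPT}\ge(1-\varepsilon)\sum_jR_j(\mu_j)$.

*No case.* Fix any prices, and let $\Phi_j$ be the distribution function of the lowest price in an $\mathcal F_j$-set. The distributions $\mathcal F_j$ and $\mathcal F_{j+1}$ differ only in factor $j$. With the other factors fixed, the product contains an item of price at most $p$ exactly when $X_j$ meets a certain subset of $S$. The No condition therefore gives $\Phi_{j+1}\ge\Phi_j-\varepsilon$.

Let $\tilde\Phi_j=\max_{k\le j}\Phi_k$, a distribution function within $m\varepsilon$ of $\Phi_j$. The superlevel sets of $R_j$ are intervals. So replacing $\Phi_j$ by $\tilde\Phi_j$ changes the expectation of $R_j$ by at most $2m\varepsilon R_j(\mu_j)$. Coupling the $\tilde\Phi_j$ by quantiles gives random prices $q_1\ge\dots\ge q_m$.

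For any such prices put $q=\max_k\min(q_k,\mu_k)$. Clearly $q\ge\min(q_j,\mu_j)$. Also $q\le\max(q_j,\mu_j)$, because the $k$th term is at most $\mu_j$ for $k\le j$ and at most $q_j$ for $k\ge j$. Thus $q$ lies between $q_j$ and $\mu_j$, and $R_j(q_j)\le R_j(q)$ for every $j$. It follows that

$$\mathrm{OPT}\le\sup_p\sum_jR_j(p)+2m\varepsilon\sum_jR_j(\mu_j).$$

Taking $\varepsilon$ small proves the lemma. ∎

*Proof of Theorem 5.2.* Let $\gamma=\min(\Delta,\gamma_0)$, $\tau=1/(e\gamma)$ and $A=e^\tau(1-\tau)$. Then $A\gamma\le1$, with equality unless $\gamma=\Delta$.

Let $\lambda^{(1)}(x)=\exp(-xe^{-\tau})$ on $[0,e^\tau]$. Its revenue is maximized at $\mu_1=1/e$, with value $e^{\tau-1}=\gamma\tau e^\tau$. The other curves are constant, with values $\gamma=\mu_2<\dots<\mu_m=\Delta$ in geometric progression, where $m=2$ if $\gamma=\Delta$. Choose their populations so that the total mass with value at least $\mu_j$ is $A\gamma/\mu_j$. All curves are MHR with peaks in $[1,\Delta]$.

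A single price $p>1$ earns at most $A\gamma\le1$. A single price $p\le1$ earns at most $p\,(A+e^\tau\ln(1/p))$, whose maximum is $1$, attained at $p=e^{-\tau}$. On the other hand, as the progression is refined,

$$\sum_jR_j(\mu_j)\to\gamma\tau e^\tau+A\gamma\Big(1+\ln\frac\Delta\gamma\Big)=\gamma e^\tau+\ln\frac\Delta\gamma=\rho(\Delta).$$

Lemma A.1 completes the proof. ∎
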